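\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\a{\alpha}
\def\s{\sigma}
\def\bv{\bar\nabla}
\def\dv{\operatorname{div}}
\def\Vol{\operatorname{Vol}}
\def\Ms{M_{\rm sph}}
\def\Md{M_{\rm disc}}

\begin{document}

\title[A sharp linear Minkowski inequality]{A sharp linear Minkowski inequality and Santal\'o's problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the linear inequality between total mean curvature and area for closed convex surfaces in $\H^3$:
\[\int_\Sigma \s_1\,d\mu>\frac\pi2\,|\Sigma|.\]
The inequality holds in every Cartan-Hadamard $3$-manifold with curvature at most $-1$. In dimension $n\ge5$ the best constant is $n-1$, while in dimension $4$ it lies in $[2.9,3)$. We then turn to Santal\'o's problem of minimizing the total mean curvature of a convex surface of given area in $\H^3$. For large area the doubled disc is optimal up to an additive error which tends to zero. For area at most $\frac12$ the geodesic sphere is the unique minimizer. The sphere is a local minimizer in the Hausdorff topology if its area is less than $2\pi$, and is not one if its area is greater than $2\pi$. The proofs rest on weighted Minkowski integral formulas.
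\end{abstract}

\subjclass[2020]{53C42, 52A40, 52A55}
\keywords{Total mean curvature, Minkowski inequality, Minkowski integral formula, hyperbolic space, Santal\'o's problem}

\maketitle

\section{Introduction}

One of the oldest results on the mean curvature is Minkowski's inequality: {\it among closed convex surfaces of given area in $\R^3$, the round sphere has the least total mean curvature.} Its counterpart in hyperbolic space has turned out to be much harder.

For a convex body $K\subset\H^n$ with smooth boundary $\Sigma$ we write
\[S(K)=|\Sigma|,\qquad M(K)=\int_\Sigma\s_1\,d\mu,\]
where $\s_1$ is the sum of the principal curvatures. Both quantities extend continuously to all nonempty compact convex sets, and we call all such sets convex bodies. In 1963 Santal\'o \cite{Sa1} asked whether in $\H^3$
\begin{equation}\label{santalo}
M\ge \Ms(S):=\sqrt{16\pi S+4S^2},
\end{equation}
the value for a geodesic sphere. For horospherical convex bodies this is true, see Ge-Wang-Wu \cite{GWW1}. In general it is false. Naveira and Solanes (see \cite{Na,GhS}) observed that a geodesic disc of radius $R$, regarded as a two-sided surface, has $S=4\pi(\cosh R-1)$ and $M=2\pi^2\sinh R$, that is,
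\begin{equation}\label{disc}
M=\Md(S):=\frac\pi2\sqrt{S^2+8\pi S}.
\end{equation}
This is less than $\Ms(S)$ for $S>8\pi(\pi^2-8)/(16-\pi^2)\approx7.66$. {\it Santal\'o's problem} is to find
\[\mathcal M(S):=\inf\{M(K)\ |\ K\subset\H^3\hbox{ a convex body},\ S(K)=S\}.\]

Even the leading term of $\mathcal M(S)$ for large $S$ has been left undetermined. It is governed by the best constant $c_n$ in the linear Minkowski inequality
\begin{equation}\label{linear}
M(K)\ge c_n\,S(K),\qquad K\subset\H^n\hbox{ convex}.
\end{equation}
Gallego and Solanes \cite{GS} found the sharp linear inequalities for all the higher order mean curvatures, but for $\s_1$ their method gives only $c_n\ge n-2$. Large spheres show that $c_n\le n-1$. By the harmonic mean curvature flow, Ghomi and Spruck \cite{GhS} proved
\begin{equation}\label{ghs}
M\ge\sqrt{16\pi S+2S^2}
\end{equation}
in Cartan-Hadamard $3$-manifolds with curvature at most $-1$. Together with \eqref{disc} this gives $\sqrt2\le c_3\le\pi/2$. See also the recent work of Hong \cite{H1,H2} on \eqref{ghs} and on the minimizers in Santal\'o's problem. Very recently Wei and Zhang \cite{WZ} established the quermassintegral inequalities for all convex bodies in $\H^n$. These do not decide the question: $M$ is a quermassintegral plus a multiple of the volume, and the area gives no lower bound for the volume.

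Our first result determines $c_n$ in every dimension except $n=4$.

\begin{theo}[Linear Minkowski Inequality]\label{thm1}
Let $N^n$ be a complete simply connected manifold with sectional curvature at most $-1$, and let $\Sigma$ be the smooth boundary of a compact convex domain in $N$. Then
\begin{equation}\label{main}
\int_\Sigma\s_1\,d\mu>
\begin{cases}
\frac\pi2\,|\Sigma|,& n=3,\\
2.9\,|\Sigma|,& n=4,\\
(n-1)|\Sigma|,& n\ge5.
\end{cases}
\end{equation}
In hyperbolic space, $c_3=\pi/2$ and $c_n=n-1$ for $n\ge5$, whereas $2.9\le c_4<3$.
\end{theo}

In dimension three we also find the next term. The doubled disc solves Santal\'o's problem for large area up to an error which tends to zero, although the quantities involved tend to infinity.

\begin{theo}\label{thm2}
As $S\to\infty$,
\[\mathcal M(S)=\Md(S)+o(1)=\frac\pi2S+2\pi^2+o(1).\]
\end{theo}

For small area we solve the problem exactly, and we locate the area at which the sphere stops being a local minimizer.

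\begin{theo}\label{thm3}
The following statements hold in $\H^3$.
\begin{enumerate}[(1)]
\item Every convex body with $0<S\le\frac12$ satisfies \eqref{santalo}. Equality holds only for geodesic balls.
\item Every geodesic ball with $0<S<2\pi$ has a neighborhood in the Hausdorff topology in which \eqref{santalo} holds, with equality only for geodesic balls.
\item Every neighborhood of a geodesic ball with $S>2\pi$ contains a convex body with the same $S$ and smaller $M$.
\end{enumerate}
\end{theo}

A surface which is $C^2$-close to a sphere is horospherical convex and so satisfies \eqref{santalo}. The instability in (3) is therefore invisible to the second variation. It also shows that for $2\pi<S<7.66$ neither the sphere nor the doubled disc is a minimizer.

The main idea comes from Ge-Wang-Wu \cite[Section 7]{GWW2}, where it leads to weighted Alexandrov-Fenchel inequalities and to a Penrose inequality for the Gauss-Bonnet-Chern mass. They multiply the pointwise Minkowski identities by functions of the weight $V=\cosh r$ and of the support function $u$, and integrate by parts. The remainder is a Newton tensor evaluated on $\nabla V$, which has a sign for convex hypersurfaces. (General weights are also considered by Kwong \cite{Kw}.) Here we choose the multiplier so that the remainder vanishes on discs as well as on spheres. The right choice is
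\[\frac{\a}{\sin\a\,\sinh r},\qquad\hbox{where }\cos\a=\frac u{\sinh r}.\]
The resulting formula, Proposition \ref{prop1}, gives Theorems \ref{thm1} and \ref{thm2}. A related use of the normal angle, for surfaces of revolution in $\R^3$, appears in \cite{DHMT}. For Theorem \ref{thm3} we use the multiplier $1/V$ from \cite{GWW2}, transfer the formula to $\S^2$ by the Gauss map, and choose the center by a balancing argument in the manner of Hersch \cite{He}.

We do not find $c_4$, nor the exact value of $\mathcal M(S)$ for $S>\frac12$. Theorem \ref{thm2} suggests the following statement, which we have not proved.

\begin{conj}
For all sufficiently large $S$ one has $\mathcal M(S)=\Md(S)$, and the geodesic disc is the only minimizer.
\end{conj}

Section 2 recalls curvature measures and the support function. The two Minkowski integral formulas are derived in Section 3. Theorem \ref{thm1} is proved in Section 4, Theorem \ref{thm2} in Section 5 and Theorem \ref{thm3} in Section 6. The computations for truncated balls are collected in Appendix A.

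\section{Preliminaries}

Let $\Sigma$ be a hypersurface with outward unit normal $\nu$, induced metric $g$ and second fundamental form $h$. The connections of the ambient space and of $\Sigma$ are $\bv$ and $\nabla$. We write $\s_i$ for the $i$-th elementary symmetric function of the principal curvatures, and
\[T=\s_1g-h\]
for the first Newton tensor. If $\Sigma$ is convex, then $T\ge0$.

\subsection{Curvature measures}
Let $K\subset\H^n$ be closed and convex, with nearest point projection $p_K$. The local Steiner formula \cite{Ko} states that there are Radon measures $C_0,\dots,C_{n-1}$ on $K$ such that, for $\phi\in C_c(\H^n)$ and $s>0$,
\begin{equation}\label{steiner}
\int_{\{0<d(\cdot,K)\le s\}}\phi\circ p_K=\sum_{i=0}^{n-1}\int_0^s\cosh^{n-1-i}\tau\,\sinh^i\tau\,d\tau\int\phi\,dC_i .
\end{equation}
For a smooth boundary, $dC_i=\s_i\,d\mu$. For a convex body, $S$ and $M$ are the total masses of $C_0$ and $C_1$. We need the following standard facts.
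\begin{enumerate}[(a)]
\item If $K_j\to K$ locally in the Hausdorff sense, then the left side of \eqref{steiner} converges. Hence the measures $C_i$ converge weakly.
\item Every convex body is a limit of smooth ones with $h>0$. This follows from the Euclidean statement in the Klein model.
\item An edge contributes its exterior angle times its $(n-2)$-dimensional measure to $C_1$. If $K\subset\H^3$ is two-dimensional, then $C_0$ is twice the area measure of $K$, and $C_1$ is $\pi$ times the length measure of its relative boundary. If $K\subset\H^3$ is one-dimensional, then $C_0=0$ and $C_1$ is $2\pi$ times the length measure.
\item $S$ is monotone under inclusion. In particular $|\Sigma\cap B_L|\le|\partial B_L|$ for every convex hypersurface $\Sigma$ and every ball $B_L$ of radius $L$.
\end{enumerate}

\subsection{The weight $V$ and the support function}
Let $K\subset\H^3$ be a convex body and $o\in K$. Let $r$ be the distance to $o$ and $V=\cosh r$. In the hyperboloid model with $o=(1,0)$, a point is $X=V(1,x)$, where $x\in\R^3$ is its Klein coordinate. Define functions $\eta$ and $t\ge0$ on $\S^2$ by
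\[\eta(\theta)=\max_{x\in K}\langle x,\theta\rangle=\tanh t(\theta).\]
Thus $t(\theta)$ is the distance from $o$ to the supporting plane in the direction $\theta$. The classical relation between $M$, the volume and the measure of the planes meeting $K$ (see \cite[Chapters 17 and 18]{Sa2}) reads
\begin{equation}\label{planes}
M(K)=2\Vol(K)+\int_{\S^2}(t+\sinh t\cosh t)\,d\theta .
\end{equation}

Assume now that $\Sigma=\partial K$ is smooth with $h>0$, and put $u=\langle\bv V,\nu\rangle$. Since $\nabla^2V=Vg-uh$ and $T$ is divergence-free, we have the Minkowski identity
\begin{equation}\label{mink}
\dv(T\nabla V)=V\s_1-2u\s_2 .
\end{equation}
We parametrize $\Sigma$ by $x=\eta\theta+D\eta$, where $D$ is the connection of the round metric $g_0$ on $\S^2$. Set
\[Q=D^2\eta+\eta g_0>0,\qquad w=\sqrt{\cosh^2t-|Dt|^2}.\]

\begin{lemm}\label{lem_gauss}
We have $u=\sinh t$, $V=w^{-1}\cosh^2t$ and $\s_2\,d\mu=w\cosh t\,d\theta$. Moreover
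\begin{equation}\label{TQ}
V^{-2}\,T(\nabla V,\nabla V)\,d\mu\ \ge\ Q(Dt,Dt)\,d\theta .
\end{equation}
\end{lemm}

\begin{proof}
The unit normal is $\nu=(\sinh t,\cosh t\ \theta)$, and $u$ is its first coordinate. Since $D\eta=Dt/\cosh^2t$,
\[V^{-2}=1-\eta^2-|D\eta|^2=w^2/\cosh^4t .\]
The form $\s_2\,d\mu$ is the area element of $\langle d\nu,d\nu\rangle=\cosh^2t\,g_0-dt^2$, which is $w\cosh t\,d\theta$.

From $dx=Q\,d\theta$ we obtain
\[h=\langle dX,d\nu\rangle=V\cosh t\ Q,\qquad dV=V^3\langle x,dx\rangle=V^3Q(D\eta,\cdot).\]
On a surface $T(\nabla V,\nabla V)=\s_2\,h^{-1}(dV,dV)$. Hence the left side of \eqref{TQ} equals
\[V^3w\,Q(D\eta,D\eta)\,d\theta=\frac{V^2}{\cosh^2t}\,Q(Dt,Dt)\,d\theta .\]
Finally $V\ge\cosh t$, because $w\le\cosh t$.
\end{proof}

\section{Minkowski integral formulas}

Let $N^n$ and $\Sigma$ be as in Theorem \ref{thm1}. Let $r$ be the distance to an interior point $o$ of the domain, and define $\a\in[0,\pi/2]$ on $\Sigma$ by $\cos\a=\langle\bv r,\nu\rangle$. Then $|\nabla r|=\sin\a$. Where $\a>0$ we put $e=\nabla r/\sin\a$. Set
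\[Z=\frac{\a}{\sin\a}\nabla r,\qquad G_n(\a)=\cos\a+(n-2)\frac\a{\sin\a},\qquad E=(1-\a\cot\a)\,T(e,e),\]
with $E=0$ where $\a=0$. The vector field $Z$ is smooth, since $\a/\sin\a$ is a smooth function of $\cos\a$. By convexity $E\ge0$.

\begin{prop}\label{prop1}
On $\Sigma$ we have
\begin{equation}\label{point}
\s_1+\dv Z\ \ge\ \coth r\ G_n(\a)+E,
\end{equation}
with equality if $N=\H^n$. In particular,
\begin{equation}\label{integral}
\int_\Sigma\s_1\,d\mu\ \ge\ \int_\Sigma\big(\coth r\ G_n(\a)+E\big)\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Let $A=\bv^2r$. Then $A(\bv r,\cdot)=0$. By Hessian comparison, $A(v,v)\ge\coth r$ for unit vectors $v\perp\bv r$, with equality in $\H^n$. For tangent vectors $v$ we have
\begin{equation}\label{basic}
\nabla^2r(v,v)=A(v,v)-\cos\a\,h(v,v),\qquad v(\cos\a)=A(v,\nu)+h(v,\nabla r).
\end{equation}
At a point with $\a=0$ we get $\s_1+\dv Z=\s_1+\Delta r=\operatorname{tr}A$, and \eqref{point} follows.

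Suppose $\a>0$. Complete $e=e_1$ to an orthonormal basis $e_1,\dots,e_{n-1}$ of $T\Sigma$, and put
\[m=\sin\a\ \nu-\cos\a\ e,\qquad A'=\sum_{i\ge2}A(e_i,e_i).\]
The vectors $m,e_2,\dots,e_{n-1}$ are unit vectors orthogonal to $\bv r$, and
\[e=\sin\a\ \bv r-\cos\a\ m,\qquad\nu=\cos\a\ \bv r+\sin\a\ m .\]
Hence $A(e,e)=\cos^2\a\,A(m,m)$ and $A(e,\nu)=-\sin\a\cos\a\,A(m,m)$. Now \eqref{basic} gives
\[\Delta r=\cos^2\a\,A(m,m)+A'-\cos\a\ \s_1,\qquad e(\a)=\cos\a\,A(m,m)-h(e,e).\]
Since $\sin\a\cdot(\a/\sin\a)'=1-\a\cot\a$, we compute
\begin{align*}
\dv Z&=\frac\a{\sin\a}\Delta r+(1-\a\cot\a)\,e(\a)\\
&=\cos\a\,A(m,m)+\frac\a{\sin\a}A'-\a\cot\a\ \s_1-(1-\a\cot\a)\,h(e,e)\\
&=\cos\a\,A(m,m)+\frac\a{\sin\a}A'-\s_1+E .
\end{align*}
The coefficients of $A(m,m)$ and $A'$ are nonnegative, so \eqref{point} follows. Integration gives \eqref{integral}.
\end{proof}

Our second formula concerns surfaces in $\H^3$ and uses the notation of Subsection 2.2.

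\begin{prop}\label{prop2}
Let $K\subset\H^3$ be a smooth convex body with $h>0$. For every $o\in K$ and every $\rho>0$,
\begin{equation}\label{second}
M-\Ms(S)\ge\int_{\S^2}\Big((\coth2\rho-2\tanh t)|Dt|^2+Q(Dt,Dt)-\frac{2\sinh^2(t-\rho)}{\sinh2\rho}\Big)d\theta .
\end{equation}
\end{prop}

\begin{proof}
As in the proof of \cite[Proposition 7.4]{GWW2}, we divide \eqref{mink} by $V$ and integrate by parts:
\[M=2\int_\Sigma\frac uV\,\s_2\,d\mu+\int_\Sigma\frac{T(\nabla V,\nabla V)}{V^2}\,d\mu .\]
By Lemma \ref{lem_gauss} the first term is $2\int w^2\tanh t\,d\theta$, and therefore
\begin{equation}\label{Mlow}
M\ge\int_{\S^2}\big(\sinh2t-2\tanh t\,|Dt|^2+Q(Dt,Dt)\big)\,d\theta .
\end{equation}
The Gauss-Bonnet theorem gives $S+4\pi=\int_\Sigma\s_2\,d\mu=\int w\cosh t\,d\theta$. Since $2w\cosh t\le w^2+\cosh^2t$,
\begin{equation}\label{Sup}
S\le\int_{\S^2}\Big(\sinh^2t-\frac12|Dt|^2\Big)d\theta .
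\end{equation}
The function $\Ms$ is concave, so it lies below its tangent at $4\pi\sinh^2\rho$:
\begin{equation}\label{tangent}
\Ms(S)\le2S\coth2\rho+4\pi\tanh\rho .
\end{equation}
Now \eqref{second} follows from \eqref{Mlow}, \eqref{Sup}, \eqref{tangent} and the identity
\[\sinh2t-2\coth2\rho\,\sinh^2t=\tanh\rho-\frac{2\sinh^2(t-\rho)}{\sinh2\rho}.\qedhere\]
\end{proof}

\section{The linear Minkowski inequality}

\begin{lemm}\label{lem_G}
On $[0,\pi/2]$ we have $G_n\ge n-1$ for $n\ge5$, and $G_4\ge2.9$. Moreover there is $c>0$ with
\begin{equation}\label{G3}
G_3(\a)\ge\frac\pi2+c\cos^2\a .
\end{equation}
\end{lemm}

\begin{proof}
The Taylor coefficients of $\a/\sin\a$ are nonnegative, so
\[\frac\a{\sin\a}\ge1+\frac{\a^2}6+\frac{7\a^4}{360}.\]
With $\cos\a\ge1-\a^2/2$ this gives $G_n\ge n-1+(n-5)\a^2/6$. With $\cos\a\ge1-\frac{\a^2}2+\frac{\a^4}{24}-\frac{\a^6}{720}$ and $\a^2<\frac52$ it gives
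\[G_4\ge3-\frac{\a^2}6+\frac{\a^4}{13}\ge3-\frac{13}{144}>2.9 .\]

For $n=3$ let $q(\a)=\sin\a\,(G_3(\a)-\frac\pi2)=\sin\a\cos\a+\a-\frac\pi2\sin\a$. Then
\[q(0)=q(\pi/2)=0,\qquad q'(\a)=\cos\a\Big(2\cos\a-\frac\pi2\Big).\]
Thus $q$ first increases and then decreases, so it is positive on $(0,\pi/2)$. Since also $G_3(0)=2$ and $q''(\pi/2)=\pi/2>0$, we obtain \eqref{G3}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}.}
Inequality \eqref{main} follows from \eqref{integral}, Lemma \ref{lem_G}, $E\ge0$ and $\coth r>1$. By approximation it holds, in the non-strict form, for all convex bodies in $\H^n$.

For the disc of radius $R$ in $\H^3$ we have $M/S=\frac\pi2\coth\frac R2$. For the ball of radius $R$ in $\H^n$ we have $M/S=(n-1)\coth R$. Letting $R\to\infty$ gives $c_3=\pi/2$, and $c_n=n-1$ for $n\ge5$. The inequality $c_4<3$ is Proposition \ref{prop_A}(2). \qed

\section{Convex bodies of large area}

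In this section $n=3$. By \eqref{integral} and \eqref{G3}, for every smooth convex body $K\subset\H^3$ and every interior point $o$,
\begin{equation}\label{excess}
M-\frac\pi2S\ \ge\ \frac\pi2\int_\Sigma(\coth r-1)\,d\mu+\int_\Sigma\big(c\cos^2\a+E\big)\,d\mu .
\end{equation}
We use this twice. The second integral shows that the body contains, in the limit, a large flat piece. The first integral, with $o$ moved into this piece, then produces the constant $2\pi^2$.

\begin{prop}\label{prop_flat}
Let $K_j\subset\H^3$ be smooth convex bodies such that $S(K_j)\to\infty$ and $M(K_j)-\frac\pi2S(K_j)$ is bounded above. After applying isometries and passing to a subsequence, $K_j$ converges locally to a totally geodesic plane, or to a horodisc in such a plane.
\end{prop}

\begin{proof}
Write $\Sigma_j=\partial K_j$ and $S_j=|\Sigma_j|$. Choose interior points $o_j$, and let $r$, $\a$, $E$ and $Z$ refer to $\Sigma_j$ and $o_j$.

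{\it Step 1: the choice of base points.} By \eqref{excess}, the integrals of $\cos^2\a$ and of $E$ over $\Sigma_j$ are bounded. Since $\bar\Delta r=2\coth r\ge2$, the divergence theorem and the Cauchy-Schwarz inequality give
\[2\Vol(K_j)\le\int_{\Sigma_j}\cos\a\,d\mu=O(S_j^{1/2}).\]
Let $\beta_j$ be the sum of the measure $(\cos\a+E)\,d\mu$ on $\Sigma_j$ and the volume measure of $K_j$. Its total mass is $O(S_j^{1/2})$. For fixed $L$, Fubini's theorem and fact (d) yield
\[\int_{\Sigma_j}\beta_j\big(B_L(x)\big)\,d\mu(x)\le|\partial B_L|\ \beta_j(\H^3)=o(S_j).\]
Also $|\Sigma_j\cap B_L(o_j)|\le|\partial B_L|$. By a diagonal argument there are points $x_j\in\Sigma_j$ with
\begin{equation}\label{good}
d(o_j,x_j)\to\infty,\qquad\beta_j\big(B_L(x_j)\big)\to0\quad\hbox{for every }L.
\end{equation}

{\it Step 2: the limit.} After isometries we may assume that all $x_j$ equal one point $x$. Along a subsequence, $K_j$ converges locally to a closed convex set $K_\infty$, and $o_j$ converges to an ideal point $\xi$. The functions $r-r(x)$ converge smoothly on compact sets to a Busemann function $b$ of $\xi$. The set $K_\infty$ contains the ray from $x$ to $\xi$. It has no interior points, by \eqref{good}.

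Let $\phi\in C^\infty_c(\H^3)$. Equality holds in \eqref{point}, and hence
\[\int_{\Sigma_j}\phi\,\s_1\,d\mu=\int_{\Sigma_j}\big(\phi\coth r\ G_3(\a)+\langle Z,\bv\phi\rangle+\phi E\big)\,d\mu .\]
Here $G_3(\a)=\frac\pi2+O(\cos\a)$ and $Z=\frac\pi2\bv r+O(\cos\a)$. On the support of $\phi$ we have $\coth r\to1$. Using \eqref{good} and fact (a), we obtain for the curvature measures of $K_\infty$
\begin{equation}\label{limit}
\int\phi\,dC_1=\frac\pi2\int\big(\phi+\langle\bv b,\bv\phi\rangle\big)\,dC_0 .
\end{equation}

{\it Step 3: the shape of the limit.} If $K_\infty$ were one-dimensional, fact (c) would give $C_0=0$ and $C_1\ne0$, contradicting \eqref{limit}. So $K_\infty$ is a two-dimensional subset of a plane $P$, and $\xi$ is an ideal point of $P$. Therefore $\bv b$ is tangent to $P$, and its divergence in $P$ equals $1$.

Let $\Gamma$ be the relative boundary of $K_\infty$ in $P$, with outward conormal $\zeta$. By fact (c) and the divergence theorem in $P$, equation \eqref{limit} becomes
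\[\int_\Gamma\phi\,ds=\int_\Gamma\phi\,\langle\bv b,\zeta\rangle\,ds .\]
Thus $\zeta=\bv b$ almost everywhere on $\Gamma$, and $b$ is constant on each component of $\Gamma$. Such a component is a closed subset of $P$ and a curve without endpoints, so it is a whole horocycle centered at $\xi$. By convexity, either $\Gamma$ is empty and $K_\infty=P$, or $K_\infty$ is a horodisc.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm2}.}
By \eqref{disc} we have $\mathcal M(S)\le\Md(S)=\frac\pi2S+2\pi^2+O(1/S)$. Suppose the theorem fails. By approximation there are $\delta>0$ and smooth convex bodies $K_j$ with
\[S(K_j)\to\infty,\qquad M(K_j)-\frac\pi2S(K_j)\le2\pi^2-\delta .\]
We may assume that $K_j\to K_\infty$ as in Proposition \ref{prop_flat}.

For any $L>0$ the set $K_\infty$ contains a disc of radius $L$. Let $y$ be its center, and choose interior points $y_j\in K_j$ with $y_j\to y$. We apply \eqref{excess} with $o=y_j$. The area measures of $\partial K_j$ converge weakly to twice the area measure of $K_\infty$, and the integrand $\coth r-1$ is positive. Hence
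\[\liminf_{j\to\infty}\Big(M(K_j)-\frac\pi2S(K_j)\Big)\ge\frac\pi2\cdot2\int_0^L(\coth s-1)\,2\pi\sinh s\,ds=2\pi^2(1-e^{-L}).\]
For large $L$ this is a contradiction. \qed

\section{Convex bodies of small area}

We return to Proposition \ref{prop2} and choose $o$ and $\rho$ so that the low modes disappear.

\begin{lemm}\label{lem_center}
Let $K\subset\H^3$ be a smooth convex body. There are $o\in K$ and $\rho>0$ such that $f=\sinh(t-\rho)$ satisfies
\begin{equation}\label{balance}
\int_{\S^2}f\,d\theta=0,\qquad\int_{\S^2}f\,\theta\,d\theta=0 .
\end{equation}
In particular $\int|Df|^2d\theta\ge6\int f^2d\theta$.
\end{lemm}

\begin{proof}
For each $o\in K$ the first condition determines $\rho>0$, continuously in $o$. The second integral then defines a continuous vector field $Y(o)\in T_o\H^3$ on $K$.

Let $o\in\partial K$, with outward normal $\nu$. In the Klein model centered at $o$ we have $\langle x,\nu\rangle\le0$ on $K$. If $\langle\theta,\nu\rangle>0$ and $\theta'=\theta-2\langle\theta,\nu\rangle\nu$, then $\langle x,\theta\rangle\le\langle x,\theta'\rangle$ on $K$. So $t(\theta)\le t(\theta')$, and the inequality is strict for $\theta$ near $\nu$. Hence $\langle Y(o),\nu\rangle<0$. As $K$ is a topological ball, $Y$ has a zero.

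The last statement holds because $f$ is orthogonal to the spherical harmonics of degrees $0$ and $1$.
\end{proof}

In the next two propositions $K$ is smooth with $h>0$, and $o,\rho,f$ are given by Lemma \ref{lem_center}. Note that $\rho$ lies between the minimum and the maximum of $t$.

\begin{prop}\label{prop_small}
If $M(K)\le5.2$, then $M-\Ms(S)\ge\int_{\S^2}f^2\,d\theta$.
\end{prop}

\begin{proof}
We first bound $\rho$. Let $\bar s$ be the mean value of $\sinh t$. Since $t+\sinh t\cosh t\ge2\sinh t$, formula \eqref{planes} gives $\bar s\le M/8\pi<0.207$. By Jensen's inequality the mean value of $\cosh t$ is at least $\sqrt{1+\bar s^2}$. So the first condition in \eqref{balance} implies $\tanh\rho\le\bar s/\sqrt{1+\bar s^2}$, and
\[\sinh\rho\le\bar s<0.207,\qquad\sinh2\rho<0.43 .\]

Next we bound $t$. Let $\tau\theta_0$, with $|\theta_0|=1$, be the Klein coordinate of a point of $K$ farthest from $o$. Put $z=\langle\theta,\theta_0\rangle$. Then $\tau=\max\tanh t$, and $t\ge\tanh t\ge\tau\max(z,0)$. Moreover $f\ge t-\sinh\rho$, since both sides agree at $t=0$ and $\partial f/\partial t\ge1$. By \eqref{balance},
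\[0=\frac1{4\pi}\int_{\S^2}(1+z)f\,d\theta\ge\frac\tau2\int_0^1z(1+z)\,dz-\sinh\rho=\frac5{12}\tau-\sinh\rho .\]
Thus $\tanh t\le\tau<\frac12$. It follows that $\cosh^2(t-\rho)\le\frac43$, so that $|Dt|^2\ge\frac34|Df|^2$. It also follows that
\[\cosh2\rho-2\tanh t\,\sinh2\rho\ge0.57 .\]
Dropping the term with $Q$ in \eqref{second}, we obtain
\[\sinh2\rho\,\big(M-\Ms(S)\big)\ge\Big(0.57\cdot\frac34\cdot6-2\Big)\int_{\S^2}f^2d\theta=0.565\int_{\S^2}f^2d\theta .\]
Since $\sinh2\rho<0.43$, the proposition follows.
\end{proof}

To reach the threshold $2\pi$ we have to keep the term with $Q$.

\begin{prop}\label{prop_local}
Let $B$ be a ball of radius $\rho_0>0$ with $\sinh^2\rho_0<\frac12$. There are $c>0$ and a Hausdorff neighborhood of $B$ in which $M-\Ms(S)\ge c\int_{\S^2}f^2\,d\theta$.
\end{prop}

\begin{proof}
The assumption on $\rho_0$ is equivalent to
\[a:=\coth2\rho_0-2\tanh\rho_0>0 .\]
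Below, $o(1)$ refers to $K\to B$, and $\|\cdot\|$ is the norm of $L^2(\S^2)$.

For $B$ itself, \eqref{balance} holds only at the center. Indeed, at any other point $t$ is a strictly monotone function of the angle with the direction of the center. By compactness, the point $o$ tends to the center of $B$ as $K\to B$. Hence $\rho\to\rho_0$, and $t\to\rho_0$ and $f\to0$ uniformly. Also $|Dt|\le\cosh t$ is bounded, and $Df=(1+o(1))Dt$.

Fix $\ell_0\ge2$ with $a\,\ell_0(\ell_0+1)\ge4/\sinh2\rho_0$. Let $\psi$ be the projection of $f$ onto the spherical harmonics of degree at most $\ell_0$. Then
\[\|\psi\|_{C^2}\le C\|f\|\le C\|Df\|,\qquad\|\psi\|_{C^2}=o(1).\]
Since $Q\ge0$, we have $Q(Dt,Dt)\ge2Q(Dt,D\psi)-Q(D\psi,D\psi)$. The terms containing $D^2\eta$ can be integrated by parts:
\begin{align*}
2\int D^2\eta(Dt,D\psi)&=-\int|D\eta|^2\dv(\cosh^2t\ D\psi)=O\big(\|\psi\|_{C^2}\|Df\|^2\big),\\
\int D^2\eta(D\psi,D\psi)&=-\int\langle D\eta,\dv(D\psi\otimes D\psi)\rangle=O\big(\|\psi\|^2_{C^2}\|Df\|\big).
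\end{align*}
Both are $o(1)\|Df\|^2$. The remaining terms are
\[\int\eta\,\big(2\langle Dt,D\psi\rangle-|D\psi|^2\big)=\tanh\rho_0\,\|D\psi\|^2+o(1)\|Df\|^2 .\]
Therefore \eqref{second} yields
\begin{equation}\label{quad}
M-\Ms(S)\ge a\|Df\|^2+\tanh\rho_0\,\|D\psi\|^2-\frac{2}{\sinh2\rho_0}\|f\|^2-o(1)\|Df\|^2 .
\end{equation}

We expand $f$ in spherical harmonics of degrees $\ell\ge2$, with eigenvalues $\lambda_\ell=\ell(\ell+1)$. Note that $a+\tanh\rho_0=1/\sinh2\rho_0$. So the quadratic form in \eqref{quad} has the coefficient
\[\frac{\lambda_\ell-2}{\sinh2\rho_0}\ge\frac{2\lambda_\ell}{3\sinh2\rho_0}\quad\hbox{for }\ell\le\ell_0,\qquad a\lambda_\ell-\frac2{\sinh2\rho_0}\ge\frac{a\lambda_\ell}2\quad\hbox{for }\ell>\ell_0 .\]
Hence the right side of \eqref{quad} is at least a fixed positive multiple of $\|Df\|^2$, once $K$ is close to $B$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm3}.}
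(1) Let $0<S(K)\le\frac12$ and suppose $M(K)\le\Ms(S(K))$. Then $M(K)\le\sqrt{8\pi+1}<5.2$. Approximate $K$ by smooth convex bodies with $h>0$, and apply Proposition \ref{prop_small} to them. Along a subsequence their points $o$ and radii $\rho$ converge, and their functions $t$ converge uniformly. In the limit,
\[0\ge M(K)-\Ms(S(K))\ge\int_{\S^2}\sinh^2(t-\rho)\,d\theta .\]
Hence $t$ is constant, and $K$ is a geodesic ball.

(2) A ball of radius $\rho_0$ has $S=4\pi\sinh^2\rho_0$. The claim follows in the same way from Proposition \ref{prop_local}.

(3) This is the case $n=3$ of Proposition \ref{prop_A}(1). \qed

\appendix

\section{Truncated balls}

Balls with caps cut off are classical test bodies in Euclidean convexity, see for instance \cite{SY}. We compute their area and total mean curvature in $\H^n$.

\begin{prop}\label{prop_A}
\begin{enumerate}[(1)]
\item Suppose $(n-2)\coth^2R_0<3$. Then every neighborhood of a ball of radius $R_0$ in $\H^n$ contains a convex body with the same $S$ and smaller $M$. The condition means $S>2\pi$ for $n=3$, and $S>4\sqrt2\,\pi^2$ for $n=4$.
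\item There are convex bodies in $\H^4$ with $M<3S$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a ball $B_R$ and put $\kappa=\coth R$. Cut off a small cap by a hyperplane, and let $x$ be the hyperbolic sine of the radius of the new flat face. Write $\omega=|\S^{n-2}|$. The face and the removed spherical cap have areas
\[A_{\rm face}=\omega\int_0^x\frac{y^{n-2}\,dy}{\sqrt{1+y^2}},\qquad A_{\rm cap}=\omega\int_0^x\frac{y^{n-2}\,dy}{\sqrt{1-(\kappa^2-1)y^2}} .\]
The edge has measure $\omega x^{n-2}$. Its exterior angle $\gamma$ satisfies $\sin\gamma=\kappa x/\sqrt{1+x^2}$, so that
\[\gamma=\kappa x+\Big(\frac{\kappa^3}6-\frac\kappa2\Big)x^3+O(x^5).\]
By fact (c), the cut changes $S$ and $M$ by
\begin{align*}
\delta S&=A_{\rm face}-A_{\rm cap}=-\frac{\omega\kappa^2}{2(n+1)}\,x^{n+1}+O(x^{n+3}),\\
\delta M&=\omega\gamma x^{n-2}-(n-1)\kappa A_{\rm cap}=-\frac{\omega\kappa\big((n-2)\kappa^2+3\big)}{3(n+1)}\,x^{n+1}+O(x^{n+3}).
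\end{align*}
Along the family of balls, $dM/dS=\Lambda:=(n-2)\kappa+1/\kappa$. We find
\begin{equation}\label{cut}
\delta M-\Lambda\,\delta S=\frac{\omega\kappa}{6(n+1)}\big((n-2)\kappa^2-3\big)\,x^{n+1}+O(x^{n+3}).
\end{equation}
All these expansions are uniform for $\kappa$ in compact subsets of $[1,\infty)$.

(1) For small $x$ we can choose $R$, tending to $R_0$ as $x\to0$, such that the truncated ball has the same area as $B_{R_0}$. Its total mean curvature then differs from that of $B_{R_0}$ by $\delta M-\Lambda\,\delta S+O((\delta S)^2)$. By \eqref{cut} this is negative for small $x$.

(2) Let $n=4$. As $R\to\infty$ we have $\kappa\to1$ and $\Lambda\to3$. By \eqref{cut} we can fix $x$ and $\varepsilon>0$ such that $\delta M-3\,\delta S\le-\varepsilon$ for all large $R$. The sphere $\partial B_R$ is a round sphere of intrinsic radius $\sinh R$, and the cap has intrinsic radius at most $2x$. So there are at least $c\,|\partial B_R|$ disjoint caps, with $c>0$ independent of $R$. Cutting off all of them gives a convex body with
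\[M-3S\le\big(3(\kappa-1)-c\,\varepsilon\big)\,|\partial B_R|,\]
which is negative for large $R$.
\end{proof}

\end{document}
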